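\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calS}{\mathcal{S}}

\title{On social welfare orders satisfying Strong Equity: simpler proofs of the construction and representation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Dubey and Laguzzi that Strong Equity can be satisfied by a real-valued function on the utility streams $Y^{\N}$ exactly when the domain $Y$ is countable.
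On a countable domain the function is given by one series, with no acyclicity argument, order extension or embedding theorem.
On an uncountable domain, labelling utility levels by pairs of rationals gives a contradiction.
We also reprove their other two theorems in full.
The explicit order on well-ordered domains comes from the relation used in the series, and the non-Ramsey theorem comes from one chain of comparisons among five sets.

\begin{flushleft}
\emph{Journal of Economic Literature} Classification Numbers: \texttt{D63,} \texttt{D71,} \texttt{D90.}
\end{flushleft}
\emph{Keywords and Phrases}: \texttt{Countable domain,} \texttt{Infinite utility streams,} \texttt{Non-Ramsey Set,} \texttt{Representation,} \texttt{Strong Equity.}
\end{abstract}

\newpage
\section{Introduction}

A planner concerned with \emph{intergenerational equity} has to compare infinite streams of utilities, one for each generation, drawn from a domain $Y\subseteq\R$.
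The comparison may take the form of a social welfare order (SWO), which ranks all pairs of streams, or of a social welfare function (SWF), which gives each stream a numerical value.
Any ethical axiom therefore raises two questions: whether an SWO satisfying it can be described explicitly, and whether some SWF satisfies it.

The axiom studied here is Strong Equity, the strict form of the principle of \citet{hammond1976}; see also \citet{aspremont1977}.
It asks society to approve any change that raises a poorer generation and lowers a richer one, provided that their order is kept and nobody else is affected.
\citet{bossert2007} obtained equitable and efficient SWOs by a non-constructive extension argument.
\citet{lauwers2010} introduced non-Ramsey sets into this literature as a way of showing that such arguments can be unavoidable.
On the side of representation, \citet{alcantud2013} showed that no SWF satisfies Strong Equity when $Y=[0,1]$.

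\citet{dubey2026} prove three theorems on how the answers depend on $Y$.
Well-ordered domains carry an explicit SWO satisfying Strong Equity and Strong Pareto (Theorem \ref{T1}).
On domains with a suitable descending sequence, an equitable monotone SWO yields a non-Ramsey collection (Theorem \ref{T2}).
Finally, the domains on which some SWF satisfies Strong Equity are exactly the countable ones (Theorem \ref{T3}).
This characterization is our main concern, but we prove all three theorems from the definitions, under the original hypotheses and with the original numbering.
Theirs are the only earlier proofs in this generality that we know of.

The first simplification concerns countable domains.
The original proof shows by a potential function that equity improvements have no cycles, extends the resulting partial order by Szpilrajn's Lemma, and embeds the extension in the rationals.
We observe that a suitable order can be written down directly.
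The lexicographic rule behind Theorem \ref{T1} defines a strict partial order on \emph{every} domain, well-ordered or not (Lemma \ref{L1}).
An SWF is then a weighted count of the finite modifications of a stream that lie below it.

The second concerns uncountable domains.
We keep the four-generation test streams of Dubey and Laguzzi, but shorten the counting.
Their argument uses condensation points, two rounds of passing to uncountable subsets, and a further family of disjoint intervals.
We attach a pair of rationals to each low utility level and note that two levels cannot receive the same pair.

The third concerns Theorem \ref{T2}.
The original proof uses blocks of generations of exponentially growing length, three comparison lemmas, and a separate construction in each of two cases.
We use one generation for each index and a single chain of comparisons (Lemma \ref{L2}).

Section \ref{sec2} collects the definitions.
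Section \ref{sec3} proves Theorems \ref{T1} and \ref{T2}.
Section \ref{sec4} proves Theorem \ref{T3}, and needs nothing from Section \ref{sec3} except Lemma \ref{L1}.
Section \ref{sec5} concludes.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

We write $\N=\{1,2,\ldots\}$, and use $\Z$, $\Q$ and $\R$ for the integers, rationals and reals.
Finite sets count as countable.
The symmetric difference of two sets is $A\triangle B$.
For real sequences, $x\geq y$ means that $x_n\geq y_n$ for every $n$, and $x>y$ means that in addition $x\neq y$.

\subsection{Definitions}

Throughout, $Y\subseteq\R$ is non-empty and $X=Y^{\N}$.
An SWO is a complete and transitive relation $\succeq$ on $X$; its strict part is $\succ$.
An SWF is a function $W:X\to\R$, and it satisfies an axiom when the SWO given by $W(x)\geq W(y)$ does.

\subsubsection{Equity and Efficiency axioms}

Call $x$ an \emph{equity improvement} of $y$ if the two streams differ at exactly two generations $i$ and $j$, and
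\[
y_i<x_i<x_j<y_j.
\]

\begin{definition}[Strong Equity (SE)]
$x\succ y$ whenever $x$ is an equity improvement of $y$.
\end{definition}

\begin{definition}[Pigou--Dalton transfer principle (PD)]
$x\succ y$ whenever $x$ is an equity improvement of $y$ with $x_i+x_j=y_i+y_j$.
\end{definition}

\begin{definition}[Monotonicity (M)]
$x\succeq y$ whenever $x\geq y$.
\end{definition}

\begin{definition}[Strong Pareto (SP)]
$x\succ y$ whenever $x>y$.
\end{definition}

SE implies PD. It also implies Hammond Equity, which asks only for $x\succeq y$ after an equity improvement.

\subsection{Domain Types}

The domain $Y$ is \emph{well-ordered} if each of its non-empty subsets has a least element in the usual order.
A set of reals has \emph{order type} $\omega^{\ast}$ if it can be listed as $c_1>c_2>\cdots$.

\subsection{Non-Ramsey Collections of Sets}

For infinite $S\subseteq\N$, let $\calS(S)$ be the family of its infinite subsets, and let $\calS=\calS(\N)$.

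\begin{definition}[Non-Ramsey collection]
A collection $\Omega\subseteq\calS$ is non-Ramsey if every $S\in\calS$ has one infinite subset in $\Omega$ and another outside $\Omega$.
\end{definition}

Such collections exist under the Axiom of Choice (AC).
Their existence cannot be proved in Zermelo--Fraenkel set theory with dependent choice, provided an inaccessible cardinal is consistent \citep{mathias1977}.
Accordingly, Section \ref{sec3} uses no form of choice.
Section \ref{sec4} uses AC, as does the original proof.

\section{Monotone SWO satisfying Equity Axioms}\label{sec3}

\subsection{Explicit Description on Well-ordered Domains}

We compare streams through their graphs.
Order $Y\times\N$ lexicographically, so that $(s,m)<(t,n)$ if $s<t$, or if $s=t$ and $m<n$.
For $x\in X$ let $G(x)=\{(x_n,n):n\in\N\}$, and define
\[
x\rhd y\iff G(x)\triangle G(y)\text{ has a least element, and this element lies in }G(y).
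\]
In words, among the generations at which the streams differ, the worst-off one is found in $y$, with ties going to the earlier generation.%
\footnote{On a well-ordered domain this is the order of \citet[Theorem 1]{dubey2026}, who describe it by threshold codes.
Comparing minima over the coordinates at which two finite vectors differ is the ``discrimin'' rule; see \citet{dubois1996}.}

\begin{lemma}\label{L1}
For every domain $Y$, the relation $\rhd$ is irreflexive and transitive, and $x\rhd y$ whenever $x$ is an equity improvement of $y$.
\end{lemma}

\begin{proof}
Irreflexivity holds because $G(x)\triangle G(x)$ is empty.
Let $x\rhd y\rhd z$, with least differences $p\in G(y)\setminus G(x)$ and $q\in G(z)\setminus G(y)$.
Then $p\neq q$, and the three graphs agree below $\min\{p,q\}$.
If $p<q$ then $p\in G(z)$, and if $q<p$ then $q\notin G(x)$.
So $\min\{p,q\}\in G(z)\setminus G(x)$, and $x\rhd z$.

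For an equity improvement, $G(x)\triangle G(y)$ consists of $(y_i,i)<(x_i,i)<(x_j,j)<(y_j,j)$, and the first of these lies in $G(y)$.
\end{proof}

\begin{theorem}\label{T1}
If $Y$ is well-ordered, then $X$ carries an explicitly defined SWO satisfying SP and SE.
\end{theorem}

\begin{proof}
Let $x\succeq y$ mean that $x\rhd y$ or $x=y$.
This relation is complete, because $Y\times\N$ is well-ordered and distinct streams have distinct graphs.
By Lemma \ref{L1} it is transitive, has strict part $\rhd$, and satisfies SE.
If $x>y$, then each $(x_n,n)$ in $G(x)\triangle G(y)$ is preceded in that set by $(y_n,n)$.
The least element therefore lies in $G(y)$, which gives SP.
\end{proof}

\subsection{Descending Domains and Non-Ramsey Sets}

\begin{theorem}\label{T2}
Each of the following hypotheses implies, without AC, that a non-Ramsey collection exists.
\begin{enumerate}[label=\textup{(\alph*)}]
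\item $Y$ has a subset of order type $\omega^{\ast}$, and some SWO on $X$ satisfies SE and M.
\item $Y$ has elements $\beta_1>\alpha_1>\beta_2>\alpha_2>\cdots$ with $\beta_n-\alpha_n$ independent of $n$, and some SWO on $X$ satisfies PD and M.
\end{enumerate}
\end{theorem}

Both parts follow from one lemma about rankings of subsets of $\N$.
In this subsection intervals are intervals of integers.
For $T=\{t_1<t_2<\cdots\}\in\calS$, put%
\footnote{Alternating unions of intervals are the standard source of non-Ramsey collections. They are used by \citet{lauwers2010} and by \citet{dubey2026}.}
\[
O(T)=(t_1,t_2]\cup(t_3,t_4]\cup(t_5,t_6]\cup\cdots.
\]

\begin{lemma}\label{L2}
Let $\succeq$ be a complete and transitive relation on the subsets of $\N$ such that, for every $A\subseteq\N$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A\cup\{n\}\succeq A$ for all $n\notin A$;
\item $A\cup\{m\}\succ A\cup\{\ell\}$ for all $\ell<m$ outside $A$.
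\end{enumerate}
Then $\Omega=\{T\in\calS: O(T)\succ\N\setminus O(T)\}$ is non-Ramsey.
\end{lemma}

\begin{proof}
Let $S=\{s_1<s_2<\cdots\}\in\calS$.
Passing to a subset, we may assume $s_2\geq 2s_1$.
Partition $\N$ into $F=[1,s_1]$, $H=(s_1,s_2]$, and the two sets
\[
(s_2,s_3]\cup(s_4,s_5]\cup\cdots,\qquad (s_3,s_4]\cup(s_5,s_6]\cup\cdots.
\]
By completeness, we can name these two sets $P$ and $Q$ so that $Q\cup F\succeq P\cup F$.
Then
\[
Q\cup H\cup F\;\succeq\;Q\cup H\;\succ\;Q\cup F\;\succeq\;P\cup F\;\succeq\;P.
\]
The first and last comparisons follow from (i).
For the strict one, start from $Q\cup F$, move each $n\in F$ in turn to $n+s_1\in H$ using (ii), and add the rest of $H$ using (i).

The two ends of the chain are complementary, and so are its second and fourth terms.
Hence $P$ is ranked strictly below its complement, and $Q\cup H$ strictly above its complement.
Each of $P$ and $Q\cup H$ is a union of infinitely many maximal intervals $(s,s']$ with $s,s'\in S$, so it equals $O(T)$ for the set $T\in\calS(S)$ of these endpoints.
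Thus $S$ has an infinite subset outside $\Omega$ and one in $\Omega$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Under either hypothesis we have $\beta_1>\alpha_1>\beta_2>\alpha_2>\cdots$ in $Y$.
For $A\subseteq\N$, let $\Phi(A)$ give generation $n$ the utility $\beta_n$ if $n\in A$ and $\alpha_n$ otherwise.
Rank the sets $A$ as the SWO ranks the streams $\Phi(A)$.
Then M gives (i).
Passing from $A\cup\{\ell\}$ to $A\cup\{m\}$ changes the utilities of generations $m,\ell$ from $(\alpha_m,\beta_\ell)$ to $(\beta_m,\alpha_\ell)$.
Since $\alpha_m<\beta_m<\alpha_\ell<\beta_\ell$, this is an equity improvement, and under (b) it preserves the sum.
So (ii) holds, and Lemma \ref{L2} applies.
\end{proof}

\begin{remark}
Proposition 4 of \citet{dubey2026} obtains a non-Ramsey collection from an SWO satisfying SE alone, when $Y$ contains a strictly increasing family $(z_k)_{k\in\Z}$.
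It has a separate proof there, but it also follows from Lemma \ref{L2}.
As in that paper, give generations $2n-1,2n$ the utilities $(z_{-2n+1},z_{2n})$ if $n\in A$ and $(z_{-2n},z_{2n+1})$ otherwise.
The change in (i) is then one equity improvement.
The change in (ii) consists of two, one between generations $2\ell-1$ and $2m-1$ and one between generations $2\ell$ and $2m$.
\end{remark}

\section{SWO satisfying Strong Equity: Representation}\label{sec4}

We begin with countable domains.
Defining an SWF separately on each class of eventually equal streams is a device of \citet{basu2007}, also used by Dubey and Laguzzi.
The series below is the textbook utility function for a countable ordered set.

\begin{proposition}\label{P1}
If $Y$ is countable, then some SWF on $X$ satisfies SE.
\end{proposition}

\begin{proof}
Call two streams equivalent if they differ at finitely many generations.
Each class is countable, since its members arise from any one of them by overwriting an initial segment with a finite sequence from $Y$.
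Choose an enumeration of each class, allowing repetitions.
If the class of $x$ is enumerated as $e^1,e^2,\ldots$, put
\[
W(x)=\sum_{k\,:\;x\,\rhd\, e^k}2^{-k}.
\]
Let $x$ be an equity improvement of $y$.
The two streams lie in the same class, and $x\rhd y$ by Lemma \ref{L1}.
By transitivity, every term of $W(y)$ occurs in $W(x)$.
A term with $e^k=y$ occurs in $W(x)$ but, by irreflexivity, not in $W(y)$.
Hence $W(x)>W(y)$.
\end{proof}

For the converse we place rationals in the gaps between values of $W$, in the tradition of \citet{debreu1954} and \citet{basu2003}.
The test streams and inequality \eqref{E1} come from \citet[Proposition 2]{dubey2026}.

\begin{proposition}\label{P2}
If $Y$ is uncountable, then no SWF on $X$ satisfies SE.
\end{proposition}

\begin{proof}
Some rational $r$ cuts $Y$ into two uncountable sides, $Y\cap(-\infty,r)$ and $Y\cap[r,\infty)$.
Indeed, the countable sides of all rational cuts have a countable union, and any rational between two points of $Y$ outside this union will do.
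Cutting once more, we split $Y$ into uncountable sets $A$, $B$, $D$, from left to right.
Fix $b<b'<c'<c$ in $B$.

Suppose that $W$ satisfies SE.
Hold all generations after the fourth at $b$, and omit them from the notation.
For $a\in A$ and $d\in D$, let
\[
f(a,d)=W(a,b,c,d),\qquad g(a,d)=W(a,b',c',d).
\]
By SE, $f(a,d)<g(a,d)$.
If $a<a'$ in $A$ and $d'<d$ in $D$, then $a<a'<b<b'$ and $c'<c<d'<d$, so two applications of SE give
\begin{equation}\label{E1}
g(a,d)<W(a',b,c',d)<f(a',d').
\end{equation}

Call $(q,r)\in\Q^2$ a \emph{label} of $a\in A$ if there are $d^-,d^+\in D$ with
\[
d^-<r<d^+\qquad\text{and}\qquad f(a,d^-)<q<g(a,d^+).
\]
Every $a$ has a label: since $D$ is uncountable, the intervals $(f(a,d),g(a,d))$ for some two values $d^-<d^+$ of $d$ contain the same rational $q$, and we take $r$ between these values.
Since $A$ is uncountable, two points $a<a'$ share a label $(q,r)$.
Take the point $d^+$ supplied by $a$ and the point $d^-$ supplied by $a'$.
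Then $d^-<r<d^+$, and \eqref{E1} gives
\[
q<g(a,d^+)<f(a',d^-)<q,
\]
a contradiction.
\end{proof}

The two propositions together give the characterization.

\begin{theorem}\label{T3}
For a non-empty $Y\subseteq\R$, some SWF $W:Y^{\N}\to\R$ satisfies SE if and only if $Y$ is countable.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{P1}, and necessity is Proposition \ref{P2}.
\end{proof}

\begin{remark}
The function in Proposition \ref{P1} also has an efficiency property.
If $x>y$ and the streams differ at finitely many generations, then $G(x)\triangle G(y)$ is finite and non-empty, so $x\rhd y$ as in the proof of Theorem \ref{T1}.
The streams lie in the same class, and therefore $W(x)>W(y)$.
Thus Theorem \ref{T3} remains true if $W$ must also respect all Pareto improvements that affect finitely many generations.
\end{remark}

\section{Conclusions}\label{sec5}

The two positive results considered here have a common source in the relation $\rhd$, which ranks equity improvements correctly on every domain.
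When $Y$ is well-ordered, it compares all distinct streams and so gives an SWO.
When $Y$ is countable, it can be turned into numbers one class at a time and so gives an SWF, with AC entering only through the choice of enumerations.

Each of the two negative results rests on a finite configuration.
For representation, it is a pair of utility levels with the same rational label.
For construction, it is a chain of five sets in which one set is ranked above its complement and another below.

\begin{thebibliography}{99}

\bibitem[Alcantud(2013)]{alcantud2013}
J.~C.~R. Alcantud.
The impossibility of social evaluations of infinite streams with strict inequality aversion.
\emph{Economic Theory Bulletin}, 1:123--130, 2013.

\bibitem[Basu and Mitra(2003)]{basu2003}
K.~Basu and T.~Mitra.
Aggregating infinite utility streams with intergenerational equity: The impossibility of being Paretian.
\emph{Econometrica}, 71(5):1557--1563, 2003.

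\bibitem[Basu and Mitra(2007)]{basu2007}
K.~Basu and T.~Mitra.
Possibility theorems for equitably aggregating infinite utility streams.
In J.~Roemer and K.~Suzumura, editors, \emph{Intergenerational Equity and Sustainability}, chapter~5. Palgrave Macmillan, 2007.

\bibitem[Bossert et~al.(2007)]{bossert2007}
W.~Bossert, Y.~Sprumont, and K.~Suzumura.
Ordering infinite utility streams.
\emph{Journal of Economic Theory}, 135(1):579--589, 2007.

\bibitem[d'Aspremont and Gevers(1977)]{aspremont1977}
C.~d'Aspremont and L.~Gevers.
Equity and the informational basis of collective choice.
\emph{Review of Economic Studies}, 44(2):199--209, 1977.

\bibitem[Debreu(1954)]{debreu1954}
G.~Debreu.
Representation of a preference ordering by a numerical function.
In R.~M. Thrall, C.~H. Coombs, and R.~L. Davis, editors, \emph{Decision Processes}, pages 159--165. Wiley, 1954.

\bibitem[Dubey and Laguzzi(2026)]{dubey2026}
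R.~S. Dubey and G.~Laguzzi.
On the construction and representation of social welfare orders satisfying consequentialist equity axioms.
arXiv:2606.23428, 2026.

\bibitem[Dubois et~al.(1996)]{dubois1996}
D.~Dubois, H.~Fargier, and H.~Prade.
Refinements of the maximin approach to decision-making in a fuzzy environment.
\emph{Fuzzy Sets and Systems}, 81(1):103--122, 1996.

\bibitem[Hammond(1976)]{hammond1976}
P.~J. Hammond.
Equity, Arrow's conditions, and Rawls' difference principle.
\emph{Econometrica}, 44(4):793--804, 1976.

\bibitem[Lauwers(2010)]{lauwers2010}
L.~Lauwers.
Ordering infinite utility streams comes at the cost of a non-Ramsey set.
\emph{Journal of Mathematical Economics}, 46(1):32--37, 2010.

\bibitem[Mathias(1977)]{mathias1977}
A.~R.~D. Mathias.
Happy families.
\emph{Annals of Mathematical Logic}, 12(1):59--111, 1977.

\end{thebibliography}

\end{document}
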